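\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{{\mathbf Z}}
\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\A{{\mathbf A}}
\def\P{{\mathbf P}}
\def\cO{\mathcal{O}}
\def\frm{\mathfrak{m}}
\def\frb{\mathfrak{b}}
\def\frc{\mathfrak{c}}
\def\frj{\mathfrak{j}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Milnor and Tjurina numbers of complete intersections]{Milnor and Tjurina numbers of complete intersections of large dimension}
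\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c(n,r)$ be the supremum of the quotient $\mu/\tau$ of the Milnor number by the Tjurina number, over all isolated complete intersection singularities of dimension $n$ and codimension $r$. We show that $c(n,r)$ is asymptotic to $\sqrt{\pi n/6}$ for every fixed $r$, and more generally when $r=o(\sqrt n)$. This solves asymptotically, in each codimension, a problem of Almir\'on. We also show that Liu's bound for hypersurfaces remains valid for complete intersections with $n\geq 7r$. The proof associates a chain of lattices to a perturbation of the critical locus of $\sum_{i=1}^r y_if_i$ and estimates the elementary divisors of their Frobenius pull-backs.
\end{abstract}

\maketitle

\section{Introduction}

Let $(Z,0)\subseteq(\C^N,0)$ be an isolated complete intersection singularity of dimension $n\geq 1$, defined by $f_1,\ldots,f_r$, so that $N=n+r$. We assume that all $f_i$ have order at least $2$, and we refer to $r$ as the \emph{codimension} of $Z$. The \emph{Milnor number} $\mu=\mu(Z)$ is the middle Betti number of the Milnor fiber. The \emph{Tjurina number} $\tau=\tau(Z)$ is the dimension of the base of the miniversal deformation, that is, the length of the cokernel $T^1_Z$ of the Jacobian matrix $\cO_{Z,0}^N\to\cO_{Z,0}^r$. Looijenga and Steenbrink \cite{LS} proved that $\mu\geq\tau$, and Greuel \cite{Greuel} proved that equality holds if $Z$ is weighted homogeneous. This paper is about bounds in the other direction. We put
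$$c(n,r):=\sup\big\{\mu(Z)/\tau(Z)\mid Z\ \text{has dimension}\ n\ \text{and codimension}\ r\big\}.$$
The problem of finding this optimal constant was posed by Almir\'on \cite{Almiron}.

Most of the earlier work concerns hypersurfaces. Liu \cite{Liu} deduced from the Brian\c{c}on--Skoda theorem that $c(n,1)\leq n+1$. Dimca and Greuel \cite{DG} asked whether $\mu/\tau<4/3$ for plane curves. This was proved in \cite{Almiron}, where the bound $3/2$ was conjectured for surfaces in $\C^3$. Recently Ma and Zuo \cite{MZ}, working in arbitrary characteristic, obtained a sharp bound for hypersurfaces of every dimension, which gives $c(2,1)=3/2$. For $r\geq 2$, we have $c(1,r)\leq 2$ by \cite{DG}, and for surfaces Wahl \cite{Wahl} bounded $\mu-\tau$ in terms of the geometric genus. Our main result determines the behavior of $c(n,r)$ in large dimension.

\begin{thm}\label{thm_main}
There is an absolute constant $C$ such that for all $n\geq 2$ and $r\geq 1$, we have
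$$\sqrt{\frac{\pi n}{6}}-C\leq c(n,r)\leq\sqrt{\frac{\pi n}{6}}+C\big(r^{1/2}n^{1/4}+r\big).$$
In particular, if $n\to\infty$ and $r=o(\sqrt n)$, then $c(n,r)\sim\sqrt{\pi n/6}$.
\end{thm}

The leading term thus does not depend on the codimension. The upper bound follows from an explicit inequality. Let $\rho_d$ be the density of the sum of $d$ independent random variables, each uniformly distributed on $[-\tfrac12,\tfrac12]$. Given $n$ and $r$, we put
\begin{equation}\label{eq_constants}
d=n+2r-1,\qquad \varepsilon=\vol\Big\{u\in[0,1]^N\ \Big|\ \sum_ju_j\leq r-2\Big\},\qquad \eta=\tfrac32(r-1)+2d\varepsilon.
\end{equation}

\begin{thm}\label{thm_explicit}
If $Z$ has dimension $n\geq 2$ and codimension $r$, then for every positive integer $h$ we have
$$\frac{\tau}{\mu}\geq\frac{1}{h^2}\left(\int_{-h}^h\big(h-|x|\big)\rho_d(x)\,dx-\eta\right).$$
\end{thm}

One consequence is the following extension of Liu's inequality.

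\begin{cor}\label{cor_Liu}
If $n\geq 7r$, then $\mu<n\tau$.
\end{cor}

The lower bound in Theorem~\ref{thm_main} comes from perturbations of cones by terms of higher order, as in Wahl's examples of surfaces \cite{Wahl}. We put $w_m=\int_{-1/2}^{1/2}\rho_m(x)\,dx$.

\begin{thm}\label{thm_examples}
For all $n,r\geq 1$, we have $c(n,r)\geq 1/w_{n+1}$.
\end{thm}

Let us describe the proof of Theorem~\ref{thm_explicit}. If $r=1$, then $f_1$ is integral over its Jacobian ideal, which is generated by a system of parameters. In positive characteristic, comparing the ordinary powers and the Frobenius powers of such an ideal leads to the densities $\rho_d$. This is a familiar device in Hilbert--Kunz theory, see \cite{WY} and \cite{Taylor}. For $r\geq 2$, we consider the function $g=\sum_iy_if_i$. This is the classical Cayley trick, applied to Bernstein--Sato polynomials in \cite{Mustata} and to minimal exponents in \cite{CDMO}. The derivatives $\partial g/\partial x_j$, together with $f_1,\ldots,f_{r-1}$, give $d$ equations on the $d$-dimensional variety $\A^N\times\P^{r-1}$, and we can arrange that $f_r$ is integral over them. However, they vanish on $\{0\}\times\P^{r-1}$, so they are not a system of parameters. We therefore perturb them and work with lattices in the space of functions on the finitely many solutions. The main point is that the excess component changes the normalized elementary divisors by at most $\eta=O(r)$ on average, while $\rho_d$ is spread over an interval of length about $\sqrt n$.

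We do not determine the exact value of $c(n,r)$ for a given pair with $r\geq 2$. We also do not know whether the term $r$ in Theorem~\ref{thm_main} is needed.

\begin{question}
Do we have $c(n,r)=O(\sqrt n)$, uniformly in $r$?
\end{question}

\noindent{\bf Outline of the paper}. Section~\ref{section_review} collects the facts about Buchsbaum--Rim multiplicities and lattices that we need. In Section~\ref{section_lattices} we pass to positive characteristic and construct the lattices associated to $g$. We study their Frobenius pull-backs in Section~\ref{section_Frobenius}, where we prove Theorem~\ref{thm_explicit}. The other results stated above are proved in Section~\ref{section_constant}. The appendix contains an estimate for $\rho_d$.

\section{Review of Buchsbaum--Rim multiplicities and lattices}\label{section_review}

Let $(R,\frm)$ be a complete Cohen--Macaulay local ring of dimension $m\geq 1$, containing its residue field $\kappa$, which we assume infinite. Let $F$ be a free module with basis $y_1,\ldots,y_r$, so that $\Sym(F)=R[y]$. Given a submodule $E\subseteq\frm F$ of finite colength, we denote by $E^j$ the image of $\Sym^j(E)$ in $\Sym^j(F)$. The \emph{Buchsbaum--Rim multiplicity} $e(E)$ is defined by
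$$\length\big(\Sym^j(F)/E^j\big)=e(E)\frac{j^{m+r-1}}{(m+r-1)!}+O(j^{m+r-2}).$$
It can only decrease when $E$ is enlarged. We will use the following standard facts.

\begin{enumerate}
\item[(F1)] Let $A$ be an $r\times(c+r-1)$ matrix with entries in $\frm$, whose ideal $I_r(A)$ of maximal minors has codimension $c$. Then $R/I_r(A)$ and the modules $\Sym^j(\coker A)$, for $1\leq j\leq c$, are Cohen--Macaulay of codimension $c$ \cite[Theorem~A2.10]{Eisenbud}.
\item[(F2)] If, in addition, $c=m$, then all these modules have length $e(E)$, where $E$ is the image of $A$. For $\coker A$, see \cite{BR}. To compare the lengths, add to $A$ a matrix $a$ of indeterminates. By (F1), the resulting modules are free over $\kappa[[a]]$. They have the same rank, since the matrix has corank at most $1$ over the generic point.
\item[(F3)] For any $E$, the submodule generated by $m+r-1$ general $\kappa$-linear combinations of a set of generators of $E$ is a reduction of $E$, and so has the same multiplicity \cite[Chapter~16]{HS}. Being a reduction is an open condition on the coefficients, compatible with extensions of $\kappa$.
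\end{enumerate}

We also need to know how the multiplicity behaves under a general quotient of $F$.

\begin{lem}\label{lem_quotient}
Suppose that $r\geq 2$. There is a countable union of proper closed subsets of $\bigoplus_i\kappa y_i$ such that for every $y$ outside it, the image $E'$ of $E$ in $F'=F/Ry$ satisfies
$$e(E')\leq\frac{r-1}{m+r-1}\,e(E).$$
\end{lem}

\begin{proof}
Fix $j\geq 1$. We first show that if $Q$ is a graded quotient of $\kappa[y_1,\ldots,y_r]$ and $y$ is a general linear form, then
\begin{equation}\label{eq_Green}
\length(Q/yQ)_j\leq\frac{r-1}{j+r-1}\length(Q_j).
\end{equation}
Let $\Sigma$ consist of the $\dim Q_j$ smallest monomials of degree $j$ for the lexicographic order with $y_1>\cdots>y_r$, and let $\Sigma_0\subseteq\Sigma$ consist of those not involving $y_r$. Green's hyperplane restriction theorem \cite{Green} says that the left-hand side of (\ref{eq_Green}) is at most $|\Sigma_0|$. For a fixed $i<r$, the monomials $y^a(y_r/y_i)^b$, with $y^a\in\Sigma_0$ and $0\leq b\leq a_i$, are distinct elements of $\Sigma$. Summing over $i$ gives $(j+r-1)|\Sigma_0|\leq(r-1)|\Sigma|$, which proves (\ref{eq_Green}).

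Now let $Q=(R/\frm^b)[y_1,\ldots,y_r]/(E^j)$, with $b\gg 0$. We have
$$Q_j=\Sym^j(F)/E^j\quad\text{and}\quad(Q/yQ)_j=\Sym^j(F')/(E')^j.$$
A composition series of $R/\frm^b$ induces a finite filtration of $Q$ whose successive quotients are graded quotients of $\kappa[y_1,\ldots,y_r]$. Since reduction modulo $y$ is right exact, (\ref{eq_Green}) holds for $Q$ as well. We conclude by letting $j$ go to infinity.
\end{proof}

We next consider a discrete valuation ring $V$, with uniformizer $\varpi$ and real-valued valuation $v$. A \emph{lattice} in a free $V$-module $B$ of finite rank is a submodule $L$ of the same rank. Its \emph{exponents} $a_1(L)\leq a_2(L)\leq\cdots$ are the valuations of the elementary divisors of $L\subseteq B$. For lattices $L\subseteq L'$, we denote by $[L':L]$ the valuation of the determinant of the inclusion. Since $B/L'$ is a quotient of $B/L$, we have $a_i(L)\geq a_i(L')$ for all $i$, and thus
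\begin{equation}\label{eq_distance}
\sum_i\big|a_i(L)-a_i(L')\big|=[L':L].
\end{equation}

\begin{lem}\label{lem_window}
Let $L\subseteq B$ be a lattice and let $\theta$ be an endomorphism of $B$ with $\theta(L)\subseteq L$ and $\theta(B)\subseteq bB$, for some nonzero $b\in V$. For every $\gamma\in\R$, we have
$$\#\big\{i\mid\gamma\leq a_i(L)<\gamma+v(b)\big\}\leq\dim L/\big(\varpi L+\theta(L)\big).$$
\end{lem}

\begin{proof}
Let $G^{\gamma}\subseteq L/\varpi L$ be the image of the set of elements of $L$ whose coordinates in $B$ all have valuation $\geq\gamma$. Using a basis of $B$ adapted to $L$, we see that $\dim G^{\gamma}$ is the number of exponents that are $\geq\gamma$. Since $\theta$ maps $G^{\gamma}$ to $G^{\gamma+v(b)}$, its kernel on $L/\varpi L$ has dimension at least $\dim G^{\gamma}-\dim G^{\gamma+v(b)}$. The cokernel has the same dimension as the kernel.
\end{proof}

\section{The lattices associated to a complete intersection}\label{section_lattices}

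In this section and the next, $Z$ has dimension $n\geq 2$. By finite determinacy, we may assume that $f_1,\ldots,f_r$ are polynomials. We denote by $A=(\partial f_i/\partial x_j)$ the $r\times N$ Jacobian matrix. On $\A^N\times\P^{r-1}$, with homogeneous coordinates $y_1,\ldots,y_r$ on the second factor, we consider the ideal sheaf
$$\frb=\Big(\sum_iy_iA_{i1},\ldots,\sum_iy_iA_{iN},\,f_1,\ldots,f_{r-1}\Big).$$

\begin{lem}\label{lem_integral}
After replacing $f_1,\ldots,f_r$ by general linear combinations, $f_r$ is integral over $\frb$ in a neighborhood of $\{0\}\times\P^{r-1}$.
\end{lem}

\begin{proof}
Let $Y\to\A^N$ be a log resolution of $(f_1,\ldots,f_r)$ that is an isomorphism outside the zero-locus of this ideal. Let $D$ be the divisor defined by the pull-back of the ideal and let $\phi\colon Y\to\P^{r-1}$ be the morphism given by $f_1,\ldots,f_r$. By generic smoothness, we may assume that $o=[0:\cdots:0:1]$ is a regular value for the restriction of $\phi$ to every intersection of components of $D$.

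Near a point $Q\in D\cap\phi^{-1}(o)$ we then have local coordinates that include the functions $f_i/f_r$, for $i<r$, and equations $u_1,u_2,\ldots$ for the components of $D$ through $Q$. Moreover, $f_r$ is a unit times a monomial in the $u_j$ that is divisible by $u_1$. Let us apply to $(f_1,\ldots,f_r)$ the coordinate vector fields corresponding to the $f_i/f_r$, as well as $u_1\partial_{u_1}$. We obtain $f_r$ times an $r\times r$ matrix whose value at $Q$ is triangular and invertible. By the chain rule, $f_r\cO_{Y,Q}^r$ is contained in the span of the columns of $A$.

We now check the valuative criterion on an arc through a point of $\{0\}\times\P^{r-1}$. There is nothing to prove unless $f_r$ has finite order along the arc, smaller than the orders of $f_1,\ldots,f_{r-1}$. In that case, the projection of the arc to $\A^N$ lifts to an arc in $Y$ through a point $Q$ as above. Each $y_if_r$ is then a combination of the $\sum_ly_lA_{lj}$ along the arc. Since some $y_i$ is a unit, we are done.
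\end{proof}

We fix such equations and put $t=f_r$ and $Z'=V(f_1,\ldots,f_{r-1})$. If $A$ has rank $<r$ at a point of $Z'$ near $0$, then $t$ vanishes there by the lemma, hence the point is the origin. Therefore $Z'$ has at most an isolated singularity, and the L\^e--Greuel formula \cite[Chapter~5]{Looijenga} gives
\begin{equation}\label{eq_ell}
\ell:=\length\big(\cO_{Z',0}/I_r(A)\big)=\mu(Z)+\mu(Z')\geq\mu.
\end{equation}
Note also that if $M$ is the cokernel of $A$ over $\cO_{Z',0}$, then $T^1_Z=M/tM$.

We next pass to positive characteristic. The polynomials $f_i$ and the finitely many equations of integral dependence in Lemma~\ref{lem_integral} are defined over a finitely generated $\Z$-algebra. By generic freeness, reduction modulo a general maximal ideal preserves the lengths $\ell$ and $\tau$. Until the end of Section~\ref{section_Frobenius}, we thus work over an uncountable algebraically closed field $k$ of characteristic $p>\ell$, with the same $\ell$ and $\tau$, and with $t$ integral over $\frb$ along $\{0\}\times\P^{r-1}$. Since $I_r(A)$ has codimension at most $n+1$ on $Z'$ and $\ell$ is finite, $f_1,\ldots,f_{r-1}$ is still a regular sequence.

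\medskip

Let $a=(a_{ij})$ be an $r\times N$ matrix of indeterminates, let $b=(b_1,\ldots,b_{r-1})$ be further indeterminates, and put $T=k[[a,b]]$. Over the ring
$$R_T=T[[x]]/(f_1-b_1,\ldots,f_{r-1}-b_{r-1})\simeq k[[a,x]],$$
the matrix $A-a$ is a matrix of indeterminates. We put
$$S_0=R_T/I_r(A-a)\quad\text{and}\quad S_m=\Sym^m\big(\coker(A-a)\big)\quad\text{for}\quad m\geq 1.$$
The ring $S_0$ is reduced and finite over $T$, and the locus in $\Spec S_0$ where $A-a$ has corank $\geq 2$ has codimension $n+3$. Outside this locus, every $S_m$ is invertible. It follows from (F1) that $S_m$ is a free $T$-module of rank $\ell$ for $0\leq m\leq n+1$. Since $\ell<p$, the ring $S_0$ is generically \'etale over $T$.

Let $W\subseteq\Spec S_0\times\P^{r-1}$ be the projectivization of $S_1$. Since $T$ is complete, $W$ is an open and closed subscheme of the zero-locus in $\A^N_T\times\P^{r-1}$ of the $d=N+r-1$ equations
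\begin{equation}\label{eq_equations}
\sum_{i=1}^ry_i(A_{ij}-a_{ij})\quad(1\leq j\leq N),\qquad f_i-b_i\quad(1\leq i\leq r-1).
\end{equation}

We restrict this family to the generic line through the origin. Let $\alpha=(\alpha_{ij})$ and $\beta=(\beta_i)$ be new indeterminates and let $\kappa$ be a separable closure of $k(\alpha,\beta)$. The homomorphism
$$T\to\kappa[[s]],\qquad a\mapsto s\alpha,\quad b\mapsto s\beta,$$
is injective. Hence the fiber of $W$ over $\kappa((s))$ is \'etale of degree $\ell$. Since $\ell<p$ and $\kappa$ is separably closed, this fiber splits over the fraction field $K$ of $V=\kappa[[\varpi]]$, where $\varpi$ is a suitable root of $s$. We normalize the valuation on $V$ by $v(s)=1$. By properness, we obtain points $P_1,\ldots,P_{\ell}\in W(V)$.

These constructions do not depend on the basis $y_1,\ldots,y_r$ of $\bigoplus_iky_i$. A change of basis multiplies $A$ and $\alpha$ by the same matrix in ${\rm GL}_r(k)$, and we leave the $f_i$ unchanged. From now on we use a very general basis. In particular, $y_r$ does not vanish at the reduction of any $P_i$, so that $P_i\in V^d$ in the chart $y_r=1$, with coordinates
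$$z=(x_1,\ldots,x_N,y_1,\ldots,y_{r-1}).$$
In this chart, the equations (\ref{eq_equations}) become polynomials $\zeta_1,\ldots,\zeta_d\in V[z]$. The first $N$ have degree at most $1$ in $y$ and the others do not involve $y$. Let $J_i\in V\smallsetminus\{0\}$ be their Jacobian determinant at $P_i$.

For $G\in V[z]$, we put $\overline G=\big(G(P_1),\ldots,G(P_{\ell})\big)\in V^{\ell}$. For $1\leq m\leq n+1$, we define
$$\Lambda_m:=\big\{\overline G\mid G\in V[z],\ \deg_y(G)\leq m\big\}\subseteq V^{\ell}.$$
Evaluation gives a surjection from the free module $S_m\otimes_TV$ onto $\Lambda_m$, and it becomes an isomorphism onto $K^{\ell}$ after tensoring with $K$. Therefore $\Lambda_m\simeq S_m\otimes_TV$ is a lattice in $V^{\ell}$.

\begin{prop}\label{prop_lattices}
The lattices $\Lambda_1\subseteq\cdots\subseteq\Lambda_{n+1}$ and the points $P_i$ have the following properties.
\begin{enumerate}
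\item[i)] We have $\overline t\in sV^{\ell}$ and $\overline t\Lambda_1\subseteq\Lambda_1$, and $\dim_{\kappa}\Lambda_1/(\varpi\Lambda_1+\overline t\Lambda_1)=\tau$.
\item[ii)] The lattices $\Lambda_1$ and $\Lambda_{n-1}$ are dual to each other for the form $\sum_i\lambda_i\lambda'_i/J_i$ on $K^{\ell}$.
\item[iii)] There is $\ell'\leq\frac{r-1}{n+2}\ell$ such that $[\Lambda_m:\Lambda_{m-1}]=\ell'$ for $2\leq m\leq n+1$.
\item[iv)] For every $i$, there is $\varphi_i\in V[[u_1,\ldots,u_d]]^d$ such that $\varphi_i(0)=P_i$ and $\zeta_j(\varphi_i)=su_j$ for all $j$.
\item[v)] We have $s^dV^{\ell}\subseteq\Lambda_1$.
\end{enumerate}
\end{prop}

\begin{proof}
The generators of $\frb$ take values in $sV$ at each $P_i$. Since $t$ is integral over $\frb$, so does $t$. The rest of i) follows from $\Lambda_1/\varpi\Lambda_1\simeq M\otimes_k\kappa$.

For ii), let $U\subseteq\Spec T$ be the complement of the image of the locus where $A-a$ has corank $\geq 2$. Over $U$, the scheme $W$ is isomorphic to $\Spec S_0$, hence it is finite and flat, and the push-forward of $\cO_W(m)$ is $S_m$. By adjunction, applied to the equations (\ref{eq_equations}), the relative dualizing sheaf is $\cO_W(N-r)=\cO_W(n)$. Duality for finite flat morphisms \cite[Chapter~III]{Hartshorne} gives a perfect pairing between $S_1$ and $S_{n-1}$ over $U$. These modules are free and the complement of $U$ has codimension $\geq 2$, so we get a perfect pairing over $T$. At an \'etale point in the chart $y_r=1$, the trace map is given, up to a fixed sign, by dividing by the Jacobian determinant of the equations. Base change to $V$ gives ii).

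Assertion iii) is clear if $r=1$, with $\ell'=0$, so we assume that $r\geq 2$. The ring
$$R=\kappa[[s,x]]/(f_1-s\beta_1,\ldots,f_{r-1}-s\beta_{r-1})$$
is Cohen--Macaulay, of dimension $n+2$. Let $F=\bigoplus_iRy_i$ and let $E\subseteq F$ be generated by $sF$ and the columns of $A$. It has finite colength, since $F/E=M\otimes_k\kappa$. We use a prime to denote images in $F'=F/Ry_r$. The module $E'$ is defined over $k(\beta)$, and the entries of $\alpha'$ are algebraically independent over this field. The $N$ columns of $A'-s\alpha'$ thus span the same module as $N$ general linear combinations of the generators of $E'$. Since $N=(n+2)+(r-1)-1$, it follows from (F2) and (F3) that
$$\length\Sym^m\big(\coker(A'-s\alpha')\big)=e(E')=:\ell'\quad\text{for}\quad 1\leq m\leq n+2.$$
For $2\leq m\leq n+1$, the base change of this symmetric power from $\kappa[[s]]$ to $V$ is $\Lambda_m/\Lambda_{m-1}$. Therefore $[\Lambda_m:\Lambda_{m-1}]=\ell'$.

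In order to bound $\ell'$, consider $Q=\coker(A-s\alpha)$, which is free of rank $\ell$ over $\kappa[[s]]$. Its submodule $Ry_r$ has colength $\ell'$, so it is also free of rank $\ell$. Hence $Q/Rsy_r$ has length $\ell+\ell'$. This is the cokernel of an $r\times(N+1)$ matrix with columns in $E$, so (F2) gives $e(E)\leq\ell+\ell'$. Since $y_r$ is very general, Lemma~\ref{lem_quotient} implies
$$\ell'\leq\frac{r-1}{N+1}(\ell+\ell'),$$
that is, $(n+2)\ell'\leq(r-1)\ell$.

For iv), consider the $k$-algebra homomorphism $k(\alpha,\beta)\to\kappa[[u]]$ given by
$$\alpha_{rj}\mapsto\alpha_{rj}+u_j,\qquad\beta_i\mapsto\beta_i+u_{N+i},\qquad\alpha_{ij}\mapsto\alpha_{ij}\quad\text{for}\quad i<r.$$
By Hensel's lemma, it extends to a homomorphism $\kappa\to\kappa[[u]]$ that is the identity modulo $(u)$. Applying this to coefficients, we get $\sigma\colon V\to V[[u]]$, with $\sigma(\varpi)=\varpi$. It transforms the polynomial $\zeta_j$ into $\zeta_j-su_j$. We can thus take $\varphi_i=\sigma(P_i)$.

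Finally, by the chain rule, the Jacobian determinant of $\varphi_i$ at $0$ is $s^d/J_i$, hence this lies in $V$. It follows that $s^dV^{\ell}$ pairs integrally with $\Lambda_{n-1}\subseteq V^{\ell}$, and v) follows from ii).
\end{proof}

\section{Frobenius pull-backs and the main inequality}\label{section_Frobenius}

We keep the notation of the previous section. Let $q$ be a power of $p$ and let $\Gamma=\{0,\ldots,q-1\}^d$. We consider the $V^{\ell}$-algebra
$$B=\big(V[u]/(u_1^q,\ldots,u_d^q)\big)^{\ell},$$
which is free of rank $\ell q^d$ over $V$, and the $V$-algebra homomorphism
$$\Phi\colon V[z]\to B,\qquad\Phi(G)=\big(G(\varphi_1),\ldots,G(\varphi_{\ell})\big).$$
It satisfies
\begin{equation}\label{eq_Phi}
\Phi(\zeta_j)=su_j\quad\text{and}\quad\Phi(G^q)=\overline G^{\,q}.
\end{equation}
For $1\leq m\leq n+1$, let $L_m\subseteq B$ be the $V$-span of the elements $\lambda^q\Phi(z^c)$, with $\lambda\in\Lambda_m$ and $c\in\Gamma$. We put $\delta_m=[V^{\ell}:\Lambda_m]$ and $\nu=\sum_iv(J_i)$. By assertions ii) and iii) in Proposition~\ref{prop_lattices}, we have
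\begin{equation}\label{eq_nu}
\nu=\delta_1+\delta_{n-1}=2\delta_1-(n-2)\ell'.
\end{equation}

\begin{lem}\label{lem_Lm}
With the above notation, the following hold.
\begin{enumerate}
\item[i)] Each $L_m$ is a lattice in $B$, and $[B:L_m]=q^{d+1}\delta_m+\tfrac12q^d(q-1)(d\ell-\nu)$.
\item[ii)] If $\deg_y(G)<(n+2)q$, then $\Phi(G)\in L_{n+1}$. For every $G\in V[z]$, we have $s^{qd}\Phi(G)\in L_1$.
\item[iii)] Every interval $[\gamma,\gamma+q)$ contains at most $q^d\tau$ exponents of $L_1$.
\end{enumerate}
\end{lem}

\begin{proof}
For a fixed $i$, let us compute the determinant of the elements $\varphi_i^c$, for $c\in\Gamma$, with respect to the basis $(u^c)_{c\in\Gamma}$ of $K[u]/(u_1^q,\ldots,u_d^q)$. Replacing $\varphi_i$ by $\varphi_i-P_i$ is a unitriangular change. Using the filtration by the powers of $(u)$, we may then replace $\varphi_i-P_i$ by its linear part. Since we are in characteristic $p$, the group ${\rm GL}_d$ acts on $K[u]/(u_1^q,\ldots,u_d^q)$. The determinant of this action is a power of the determinant character, and by looking at scalar matrices we see that the power is $q^d(q-1)/2$. The determinant we want is thus $(s^d/J_i)^{q^d(q-1)/2}$.

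If $\lambda^{(1)},\ldots,\lambda^{(\ell)}$ is a basis of $\Lambda_m$, then the determinant of the $q$-th powers of these vectors is the $q$-th power of their determinant. It follows that the elements $(\lambda^{(i)})^q\Phi(z^c)$ form a basis of $L_m$, and we obtain i).

For ii), we may assume that $G$ is a monomial. We write $G=H^qz^c$, with $c\in\Gamma$, so that $\Phi(G)=\overline H^{\,q}\Phi(z^c)$. If $\deg_y(G)<(n+2)q$, then $\overline H\in\Lambda_{n+1}$. In any case, we have $s^d\overline H\in\Lambda_1$ by Proposition~\ref{prop_lattices}v).

For iii), let $\theta$ be multiplication by $\overline t^{\,q}$. By Proposition~\ref{prop_lattices}i), we have $\theta(B)\subseteq s^qB$ and $\theta(L_1)\subseteq L_1$. In the above basis of $L_1$, the matrix of $\theta$ has $q^d$ diagonal blocks. Each is obtained from the matrix of $\overline t$ on $\Lambda_1$ by raising the entries to the $q$-th power, and so has corank $\tau$ modulo $\varpi$. We conclude by Lemma~\ref{lem_window}.
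\end{proof}

We now compare the exponents of $L_1$ with an explicit sequence, by using monomials in $\zeta$ in place of monomials in $z$. Let $b_1\leq\cdots\leq b_{\ell q^d}$ now denote the numbers $|c|=\sum_jc_j$, for $c\in\Gamma$, each listed $\ell$ times.

\begin{prop}\label{prop_comparison}
With $\eta$ as in (\ref{eq_constants}), we have
$$\limsup_{q\to\infty}\frac{1}{\ell q^{d+1}}\sum_i\big|a_i(L_1)-b_i\big|\leq\eta.$$
\end{prop}

\begin{proof}
Choose $G_1,\ldots,G_{\ell}\in V[z]$, of degree at most $1$ in $y$, such that $\overline G_1,\ldots,\overline G_{\ell}$ is a basis of $\Lambda_1$. Let $L^{\circ}\subseteq B$ be spanned by the elements
\begin{equation}\label{eq_basis}
\Phi(\zeta^cG_i)=s^{|c|}u^c\Phi(G_i),\qquad c\in\Gamma,\quad 1\leq i\leq\ell.
\end{equation}
The matrix $\Theta$ whose columns are the $u^c\Phi(G_i)$ has entries in $V$ and is block triangular, with $v(\det\Theta)=q^d\delta_1$. The matrix of (\ref{eq_basis}) is $\Theta\Delta$, where $\Delta$ is diagonal, with entries $s^{|c|}$. The row span of $\Theta\Delta$ is contained in that of $\Delta$, and transposition preserves elementary divisors. We thus deduce from (\ref{eq_distance}) that
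\begin{equation}\label{eq_Lcirc}
\sum_i\big|a_i(L^{\circ})-b_i\big|=q^d\delta_1.
\end{equation}
We also have $[B:L^{\circ}]=q^d\delta_1+\tfrac12q^d(q-1)d\ell$. By Lemma~\ref{lem_Lm}i) and (\ref{eq_nu}), this gives
\begin{equation}\label{eq_difference}
[B:L_1]-[B:L^{\circ}]=\tfrac12q^d(q-1)(n-2)\ell'.
\end{equation}

Both $L_1$ and $L^{\circ}$ are contained in $L^+=L_{n+1}+L^{\circ}$. Let $\varepsilon_q$ be the proportion of those $c\in\Gamma$ with $c_1+\cdots+c_N+1\geq(n+2)q$. Since $N-(n+2)=r-2$, the symmetry of the cube implies that $\varepsilon_q\to\varepsilon$. By Lemma~\ref{lem_Lm}ii), all but at most $\varepsilon_q\ell q^d$ of the elements (\ref{eq_basis}) lie in $L_{n+1}$, and each of the remaining ones does so after multiplication by $s^{qd}$. Since $[L_{n+1}:L_1]=q^{d+1}n\ell'$, we obtain
\begin{equation}\label{eq_plus}
[L^+:L_1]\leq q^{d+1}(n\ell'+d\varepsilon_q\ell).
\end{equation}
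By combining (\ref{eq_distance}), (\ref{eq_Lcirc}), (\ref{eq_difference}) and (\ref{eq_plus}), we conclude that
\begin{align*}
\sum_i\big|a_i(L_1)-b_i\big|&\leq[L^+:L_1]+[L^+:L^{\circ}]+q^d\delta_1\\
&\leq 2q^{d+1}(n\ell'+d\varepsilon_q\ell)-\tfrac12q^d(q-1)(n-2)\ell'+q^d\delta_1.
\end{align*}
The upper limit in the statement is therefore at most $\frac{3n+2}{2}\cdot\frac{\ell'}{\ell}+2d\varepsilon$. This is at most $\eta$ by Proposition~\ref{prop_lattices}iii).
\end{proof}

We can now prove the explicit bound.

\begin{proof}[Proof of Theorem~\ref{thm_explicit}]
Consider the $1$-Lipschitz function
$$\psi(x)=\max\big\{h-|x-\tfrac d2|,0\big\}=\int_{d/2-h}^{d/2}{\mathbf 1}_{[\gamma,\gamma+h)}(x)\,d\gamma.$$
Since $h$ is an integer, Lemma~\ref{lem_Lm}iii) shows that each $[\gamma,\gamma+h)$ contains at most $hq^d\tau$ of the numbers $a_i(L_1)/q$. Hence
$$\frac{h^2\tau}{\ell}\geq\frac{1}{\ell q^d}\sum_i\psi\Big(\frac{a_i(L_1)}{q}\Big)\geq\frac{1}{q^d}\sum_{c\in\Gamma}\psi\Big(\frac{|c|}{q}\Big)-\frac{1}{\ell q^{d+1}}\sum_i\big|a_i(L_1)-b_i\big|.$$
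The first term on the right is a Riemann sum converging to $\int_{-h}^h(h-|x|)\rho_d(x)\,dx$. The assertion follows from Proposition~\ref{prop_comparison} and the fact that $\mu\leq\ell$.
\end{proof}

\begin{rmk}
The proof gives the same inequality with $\mu$ replaced by the number $\mu(Z)+\mu(Z')$ in (\ref{eq_ell}).
\end{rmk}

\begin{rmk}
If $r=1$, then $\eta=0$, so the distribution of the numbers $a_i(L_1)/q-d/2$ converges to the one with density $\rho_{n+1}$. Lemma~\ref{lem_Lm}iii) then gives $\tau/\mu\geq w_{n+1}$, and Theorem~\ref{thm_examples} shows that $c(n,1)=1/w_{n+1}$. For example, $w_3=2/3$. This is the case treated in \cite{MZ}, and we claim no novelty for it.
\end{rmk}

\section{The optimal constant}\label{section_constant}

In this section we work again over $\C$. We begin with the examples.

\begin{proof}[Proof of Theorem~\ref{thm_examples}]
Let $f_1,\ldots,f_{r-1}$ be quadrics defining a smooth complete intersection in $\P^{N-1}$. Let $Z'$ be the affine cone over it and $R$ its coordinate ring. In general coordinates, $R$ is free of rank $e=2^{r-1}$ over $P=\C[x_1,\ldots,x_{n+1}]$. For an integer $m\geq 3$, we put
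$$G=\sum_{i=1}^{n+1}c_ix_i^m,\qquad H=(x_1+\cdots+x_{n+1})^{m+1},\qquad f_r=G+H,$$
with general $c_i$. Let $\frj,\frj_0\subseteq R$ be the ideals of maximal minors of the Jacobian matrices of $(f_1,\ldots,f_r)$ and $(f_1,\ldots,f_{r-1},G)$, respectively. By Bertini's theorem and the Euler relation, $\frj_0$ has finite colength. It is contained in the ideal of lowest degree forms of $\frj$, so $\frj$ has finite colength in the completion $\widehat R$ at the origin. Hence $f_1,\ldots,f_r$ define an isolated singularity $Z$, of dimension $n$ and codimension $r$.

Expanding the minors along the last row, we see that $\frj$ is contained in the ideal generated by the $\partial f_r/\partial x_i$, for $i\leq n+1$. This has colength $e(m-1)^{n+1}$ in $\widehat R$. The L\^e--Greuel formula thus gives
\begin{equation}\label{eq_mu_example}
\mu(Z)\geq e(m-1)^{n+1}-\mu(Z').
\end{equation}

We next bound $\tau(Z)$. Projection onto the first $r-1$ components gives a surjection $T^1_Z\to T^1_{Z'}/f_rT^1_{Z'}$, with cyclic kernel. The kernel is annihilated by the ideal $\frc\subseteq\widehat R$ generated by $f_r$ and the $\xi(f_r)$, for all vector fields $\xi$ tangent to $Z'$. The ideal $\frc$ contains $\frj$, and by using the Euler vector field we see that it contains $H$. Passing to lowest degree forms, we get
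$$\tau(Z)\leq\tau(Z')+\dim R/\frc_0,\quad\text{where}\quad\frc_0=\frj_0+(H).$$
Let $\Delta\in R$ be the Jacobian determinant of $f_1,\ldots,f_{r-1}$ with respect to $x_{n+2},\ldots,x_N$, with $\Delta=1$ if $r=1$. It is a nonzero form in the domain $R$, and $\Delta x_i^{m-1}\in\frj_0$ for $i\leq n+1$. Therefore
\begin{align*}
\dim R/\frc_0&=\dim R/\big(\frc_0+(\Delta)\big)+\dim R/(\frc_0:\Delta)\\
&\leq\dim R/\big(\frj_0+(\Delta)\big)+e\cdot\dim P/(x_1^{m-1},\ldots,x_{n+1}^{m-1},H).
\end{align*}
The first term is $O(m^n)$ by B\'ezout's theorem, since $R/(\Delta)$ has dimension at most $n$ and $\frj_0$ is generated by forms of degree $m+r-2$.

For the second term, let $h_j$ be the Hilbert function of $P/(x_1^{m-1},\ldots,x_{n+1}^{m-1})$. As Stanley observed \cite{Stanley}, the hard Lefschetz theorem for a product of projective spaces implies that multiplication by $H$ on this ring has maximal rank in each degree. Its cokernel thus has dimension $\sum_j\max\{h_j-h_{j-m-1},0\}$. Since $(h_j)$ is symmetric and unimodal, this is a sum of $m+1$ consecutive values $h_j$, hence it is at most $(w_{n+1}+o(1))m^{n+1}$. We conclude by comparing with (\ref{eq_mu_example}) and letting $m$ go to infinity.
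\end{proof}

For the upper bounds we need two simple estimates. First, comparison with a simplex gives $\varepsilon\leq r^N/N!\leq(3r/N)^N$. Hence
\begin{equation}\label{eq_epsilon}
\varepsilon\leq 2^{-N}\quad\text{if}\quad n\geq 7r.
\end{equation}
Since $d<2N$, it follows that $d\varepsilon\leq 1$ if $n\geq 7r$, while $d\varepsilon<16r$ otherwise. In all cases we have $\eta=O(r)$.

Second, $\rho_d$ has variance $d/12$, so the integral in Theorem~\ref{thm_explicit} is at least $h-\sqrt{d/12}$. By taking $h=\big\lceil 2\big(\sqrt{d/12}+\eta\big)\big\rceil$, we obtain
\begin{equation}\label{eq_crude}
\frac{\mu}{\tau}\leq 2h<2\sqrt{d/3}+4\eta+2.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor_Liu}]
If $r\leq 2$, then $\varepsilon=0$. If $r\geq 3$, then $N\geq 24$, and (\ref{eq_epsilon}) gives $8d\varepsilon<1$. Since $d<9n/7$, we deduce from (\ref{eq_crude}) that
$$\frac{\mu}{\tau}<2\sqrt{\frac{3n}{7}}+6r-3\leq\Big(\frac n7+3\Big)+\frac{6n}{7}-3=n.\qedhere$$
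\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By Lemma~\ref{lem_density} in the appendix, we have $w_{n+1}=\sqrt{6/(\pi n)}+O(n^{-3/2})$. The lower bound thus follows from Theorem~\ref{thm_examples}.

For the upper bound, suppose first that $n\geq 3$ and $r\leq\sqrt n$. We apply Theorem~\ref{thm_explicit} with $h=\lceil r^{1/4}n^{3/8}\rceil$. Using Lemma~\ref{lem_density} and $\eta=O(r)$, we get
$$\frac{\tau}{\mu}\geq\sqrt{\frac{6}{\pi d}}-O\Big(\frac{h^2}{n^{3/2}}+\frac{r}{h^2}\Big)\geq\sqrt{\frac{6}{\pi n}}\Big(1-C_1r^{1/2}n^{-1/4}\Big),$$
for an absolute constant $C_1\geq 1$. If $C_1r^{1/2}n^{-1/4}\leq\tfrac12$, then the conditions $n\geq 3$ and $r\leq\sqrt n$ hold, and inverting this inequality gives the assertion. Otherwise $\sqrt n=O(r)$, and (\ref{eq_crude}) gives $\mu/\tau=O(r)$.
\end{proof}

\section{Appendix: an estimate for sums of uniform variables}

We used the following standard form of the local central limit theorem.

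\begin{lem}\label{lem_density}
For all $d\geq 4$ and $x\in\R$, we have
$$\rho_d(x)=\sqrt{\frac{6}{\pi d}}+O\big((1+x^2)d^{-3/2}\big),$$
with an absolute implied constant.
\end{lem}

\begin{proof}
If $\chi(\xi)=\sin(\xi/2)/(\xi/2)$, then $\rho_d(x)=\frac{1}{2\pi}\int_{\R}\chi(\xi)^d\cos(x\xi)\,d\xi$. For $|\xi|\geq 2\pi$ we have $|\chi(\xi)|\leq 2/|\xi|$, so the integral of $(1+\xi^2)|\chi(\xi)|^d$ over this range is exponentially small in $d$. For $|\xi|\leq 2\pi$, the product formula for the sine gives $0\leq\chi(\xi)\leq\exp(-\xi^2/24)$, and the two functions differ by $O(\xi^4)$. In this range we thus have
$$\big|\chi(\xi)^d-\exp(-d\xi^2/24)\big|=O\big(d\xi^4\exp(-(d-1)\xi^2/24)\big).$$
Integrating, we obtain $\rho_d(0)=\sqrt{6/(\pi d)}+O(d^{-3/2})$ and $\int_{\R}\xi^2|\chi(\xi)|^d\,d\xi=O(d^{-3/2})$. The lemma follows, since $|1-\cos(x\xi)|\leq x^2\xi^2/2$.
\end{proof}

\begin{thebibliography}{CDMO24}

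\bibitem[Alm22]{Almiron} P.~Almir\'on, \emph{On the quotient of Milnor and Tjurina numbers for two-dimensional isolated hypersurface singularities}, Math. Nachr. \textbf{295} (2022), 1254--1263.

\bibitem[BR64]{BR} D.~A. Buchsbaum and D.~S. Rim, \emph{A generalized Koszul complex. II. Depth and multiplicity}, Trans. Amer. Math. Soc. \textbf{111} (1964), 197--224.

\bibitem[CDMO24]{CDMO} Q.~Chen, B.~Dirks, M.~Musta\c{t}\u{a}, and S.~Olano, \emph{$V$-filtrations and minimal exponents for local complete intersections}, J. Reine Angew. Math. \textbf{811} (2024), 219--256.

\bibitem[DG18]{DG} A.~Dimca and G.-M. Greuel, \emph{On 1-forms on isolated complete intersection curve singularities}, J. Singul. \textbf{18} (2018), 114--118.

\bibitem[Eis95]{Eisenbud} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem[Gre89]{Green} M.~Green, \emph{Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann}, Algebraic curves and projective geometry (Trento, 1988), Lecture Notes in Math. 1389, Springer, 1989, 76--86.

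\bibitem[Gre80]{Greuel} G.-M. Greuel, \emph{Dualit\"at in der lokalen Kohomologie isolierter Singularit\"aten}, Math. Ann. \textbf{250} (1980), 157--173.

\bibitem[Har66]{Hartshorne} R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem[HS06]{HS} C.~Huneke and I.~Swanson, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Series 336, Cambridge University Press, 2006.

\bibitem[Liu18]{Liu} Y.~Liu, \emph{Milnor and Tjurina numbers for a hypersurface germ with isolated singularity}, C. R. Math. Acad. Sci. Paris \textbf{356} (2018), 963--966.

\bibitem[Loo84]{Looijenga} E.~Looijenga, \emph{Isolated singular points on complete intersections}, London Math. Soc. Lecture Note Series 77, Cambridge University Press, 1984.

\bibitem[LS85]{LS} E.~Looijenga and J.~Steenbrink, \emph{Milnor number and Tjurina number of complete intersections}, Math. Ann. \textbf{271} (1985), 121--124.

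\bibitem[MZ26]{MZ} Ma and Zuo, \emph{The quotient of Milnor number by Tjurina number of hypersurface singularities in arbitrary characteristic}, preprint, arXiv:2604.17757 (2026).

\bibitem[Mus22]{Mustata} M.~Musta\c{t}\u{a}, \emph{Bernstein--Sato polynomials for general ideals vs. principal ideals}, Proc. Amer. Math. Soc. \textbf{150} (2022), 3655--3662.

\bibitem[Sta80]{Stanley} R.~P. Stanley, \emph{Weyl groups, the hard Lefschetz theorem, and the Sperner property}, SIAM J. Algebraic Discrete Methods \textbf{1} (1980), 168--184.

\bibitem[Tay18]{Taylor} W.~D. Taylor, \emph{Interpolating between Hilbert--Samuel and Hilbert--Kunz multiplicity}, J. Algebra \textbf{509} (2018), 212--239.

\bibitem[Wah85]{Wahl} J.~M. Wahl, \emph{A characterization of quasi-homogeneous Gorenstein surface singularities}, Compositio Math. \textbf{55} (1985), 269--288.

\bibitem[WY05]{WY} K.-i. Watanabe and K.-i. Yoshida, \emph{Hilbert--Kunz multiplicity of three-dimensional local rings}, Nagoya Math. J. \textbf{177} (2005), 47--75.

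\end{thebibliography}

\end{document}
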